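# Global Curve Simplification without Extra Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a polygonal curve $P$ with $n$ vertices in $\mathbb R^d$ and a threshold $\delta$, non-restricted global curve simplification asks for a curve with the fewest vertices, placed anywhere, within Fréchet distance $\delta$ of $P$. For $d\ge3$, the known polynomial-time algorithms either use more vertices than the optimum or exceed $\delta$ by a constant factor. We show that neither loss is necessary. For fixed $d$ and any $0<\varepsilon\le1$, we compute in $O(n\,\varepsilon^{-(2d+1)}\log(2/\varepsilon))$ time a curve within distance $(1+\varepsilon)\delta$ of $P$ that has no more vertices than an optimal simplification for $\delta$. We also prove that the exact problem is NP-hard for every $d\ge3$. Hence the factor $1+\varepsilon$ cannot be removed unless P = NP.

## 1 Introduction

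Simplification replaces a curve by a similar curve of lower complexity. It is called *global* when similarity is measured between the two curves as a whole, and *non-restricted* when the new vertices may lie anywhere. For a given error, this model gives the smallest output.

Under the Fréchet distance, the natural approach is to lay a fine grid around every input vertex and connect grid points. However, an optimal simplification may turn in the middle of a very long input edge, far from all of these grids. Replacing such a turn by one turn at each end of the edge can double the size of the output. Laying a grid along the whole edge makes the running time depend on the length of the edge.

In this paper we show that a linear number of additional points on the input curve captures all such turns, whatever the edge lengths are. We then search the resulting candidates in linear time.

### 1.1 Existing Work on Non-restricted Simplification

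Guibas et al. [9] solve the planar problem exactly in $O(n^2\log^2n)$ time by stabbing disks in order. Godau [8] restricts the output to input vertices, and Agarwal et al. [1] show that this costs a factor of at most 4 in the error. Their results also give an $O(n\log n)$-time algorithm with no extra vertices and error at most $8\delta$; see [10].

Van de Kerkhof, Kostitsyna, Löffler, Mirzanezhad and Wenk [10] classify global simplification problems. They solve the case in which only input vertices are allowed in cubic time, as do Bringmann and Chaudhury [3]. They prove NP-hardness when the vertices must lie on the input curve. For the non-restricted problem in $\mathbb R^d$, they obtain error $(1+\varepsilon)\delta$ with at most twice the optimal size, in near-quadratic time. This last theorem is the one we improve.

Cheng and Huang [4] reduce the size factor from 2 to $1+\alpha$, with $1/\alpha$ appearing in the exponent of the running time. In [5] they achieve this without relaxing $\delta$, and give an exact algorithm that is exponential in the output size. Cheng, Huang and Jiang [6] keep the factor 2 and obtain a linear-time streaming algorithm.

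To our knowledge, two questions remained open for $d\ge 3$: whether error $(1+\varepsilon)\delta$ can be achieved in polynomial time without extra vertices, and whether the exact problem is NP-hard.

## 2 Problem and Results

### 2.1 Distance Measure

Let $P=\langle p_1,\dots,p_n\rangle$, with consecutive vertices distinct. We parametrize $P$ by arc length and call the parameter *time*. The *vertex times* are $0=\tau_1<\dots<\tau_n$, and we identify an edge with its time interval. We write $P[s,t]$ for a subcurve and $\langle ab\rangle$ for a segment. The Fréchet distance $\mathsf F(P,Q)$ is the minimum, over simultaneous monotone traversals of $P$ and $Q$, of the largest Euclidean distance between the two moving points.

An *anchor* is a pair $(s,a)$ of a time and a point. Its *offset* is $a-P(s)$. A *link* joins anchors $(s,a)$ and $(t,b)$ with $s\le t$, and its *error* is $\mathsf F(\langle ab\rangle,P[s,t])$. A *chain* is a sequence of consecutive links from time $0$ to time $\tau_n$. Its error is the largest error of its links. Curves with $k$ segments within distance $\rho$ of $P$ correspond to chains with $k$ links and error at most $\rho$.

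We use the following standard facts [2].

**Observation 1.**

1. The Fréchet distance of two segments is the larger of the two distances between corresponding endpoints. Thus moving each endpoint of a link by at most $\xi$ increases its error by at most $\xi$.
2. A link has error at most $\rho$ if and only if both offsets have norm at most $\rho$ and $\langle ab\rangle$ contains, in order, a point within $\rho$ of each vertex of $P[s,t]$.
3. A link of error at most $\rho$ can be cut at any time in $[s,t]$ into two links of error at most $\rho$.

We also use that, for nonzero vectors $y$ and $z$,
$$\Bigl\|\tfrac{y}{\|y\|}-\tfrac{z}{\|z\|}\Bigr\|\le \frac{2\|y-z\|}{\|z\|}.\tag{1}$$

### 2.2 Problem Overview

As in [10], the *non-restricted global curve simplification (GCS) problem* asks for a curve from $p_1$ to $p_n$ within Fréchet distance $\delta$ of $P$ that has the fewest links. By convention, a curve has at least one link, possibly of length zero. An *$(\alpha,\beta)$-approximation* has error at most $\beta\delta$ and at most $\alpha$ times as many links as the optimum for $\delta$.

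Our results also hold when the endpoints are free, as in [4, 5, 6]. The dimension is a constant, and our algorithm runs on a real RAM with square roots.

| Guarantee | Dimension | Time | Reference |
|---|---|---|---|
| exact | 2 | $O(n^2\log^2 n)$ | [9] |
| exact | $d$ | $O(kn)^{O(dk)}$ | [5] |
| $(1,8)$ | $d$ | $O(n\log n)$ | [1] |
| $(2,1+\varepsilon)$ | $d$ | $O^*(n^2\log n\log\log n)$ | [10] |
| $(2,1+\varepsilon)$ | $d$ | $O^*(n)$ | [6] |
| $(1+\alpha,1)$ | $d$ | $O(n/\alpha)^{O(d/\alpha)}$ | [5] |
| $(1,1+\varepsilon)$ | $d$ | $O^*(n)$ | **Theorem 13** |
| exact | $d\ge3$ | NP-hard | **Theorem 19** |

*Table 1. Non-restricted GCS under the Fréchet distance. The output size is $k$, and $O^*$ suppresses factors polynomial in $1/\varepsilon$.*

### 2.3 New Results

In Section 3 we subdivide $P$ at $O^*(n)$ points so that, at a small cost in error, every anchor of an optimal chain can be placed at a vertex time (Theorem 8). In Section 4 we search for such a chain and obtain a $(1,1+\varepsilon)$-approximation in linear time (Theorem 13). In Section 5 we prove that the exact problem is NP-hard in three dimensions (Theorem 19).

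### 2.4 Discussion

The two ways of relaxing the problem behave differently. If the error may grow by a factor $1+\varepsilon$, the running time is polynomial in $1/\varepsilon$. If only the size may grow, by a factor $1+\alpha$, then a running time polynomial in $1/\alpha$ would imply P = NP (Corollary 20). Together with [9], our hardness result also shows that three is the first dimension in which the exact problem becomes hard.

Unlike the algorithm of [6], ours is not a streaming algorithm. In the plane, its running time is larger by a factor $1/\varepsilon$.

## 3 Subdividing the Input Curve

In this section and the next we scale so that $\delta=1$, and set
$$\eta=\varepsilon/512,\qquad K=\eta^{-3}.$$
We first describe three ways to slide anchors along edges of $P$. We then use them to move all anchors to a small set of times.

### 3.1 Sliding Anchors

Consider a link from $(s,a)$ to $(t,b)$ with error at most $\rho\le2$. Let $s\le u\le v\le t$ be such that $P[s,u]$ and $P[v,t]$ are straight, with unit directions $f$ and $f'$. We call $x=u-s$ and $y=t-v$ the *tails*. The direction of a tail of length zero is arbitrary.

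Let $c$ and $c'$ be the points obtained by cutting the link at $u$ and $v$. Then
$$c-a=xf-\alpha,\qquad b-c'=yf'+\beta,\qquad \|\alpha\|,\|\beta\|\le4.$$

To *change the tails* to $x',y'\ge0$ means to move the two times to $u-x'$ and $v+y'$, within the same edges, while keeping both offsets. The new endpoints are
$$a'=a+(x-x')f=c-x'f+\alpha,\qquad b'=b-(y-y')f'.$$

**Observation 2.** Suppose a segment with endpoints within $\xi_1$ of $a'$ and $b'$ contains, in order, points within $\xi_2$ of $c$ and $c'$. Then the new link has error at most $\rho+\xi_1+\xi_2$.

*Proof.* The segment $\langle a'b'\rangle$ contains, in order, points within $\xi_1+\xi_2$ of $c$ and $c'$. Match them to the times $u$ and $v$, and apply Observation 1(1) to the three pieces. ∎

**Lemma 3 (Small moves).** If $|x'-x|\le\xi\max(1,x)$ and $|y'-y|\le\xi\max(1,y)$, then the new link has error at most $\rho+4\xi$.

*Proof.* If $x\le1$, let $a''=a$. Otherwise let $a''=c-\frac{x'}{x}(c-a)$, so that $a''-a'=(\frac{x'}x-1)\alpha$. In both cases $\|a''-a'\|\le4\xi$. Define $b''$ symmetrically. The segment $\langle a''b''\rangle$ contains $c$ and $c'$ in order, so Observation 2 applies. ∎

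**Lemma 4 (Parallel tails).** Let $w$ be the unit direction of the link.

1. If $P[s,t]$ contains a straight piece of length $\ell>4$ and direction $f_0$, then $\|w-f_0\|\le8/\ell$.
2. If $x>4$ and $\|w-f\|\le\xi/x$, then changing $x$ to $4$ gives error at most $\rho+\xi$. The same bound holds for $y$, and for both tails at once.

*Proof.* (1) The part of the link matched to the piece is a vector within $4$ of $\ell f_0$. Apply (1).

(2) Since $\|c-a\|\ge x-4$, the point $a+(x-4)w$ lies on $\langle ac\rangle$. It is within $\xi$ of $a'$. The other end is symmetric, and Observation 2 applies. ∎

**Lemma 5 (Shrinking).** Let $W=1+v-u$ and $0<\lambda\le1$. Suppose that $x\ge y$ and $\lambda x\ge W/\eta$. Suppose also that either $y=0$, or $\lambda y\ge W/\eta$ and $y\|f-f'\|\le\eta$. Then changing the tails to $\lambda x$ and $\lambda y$ gives error at most $\rho+113\eta$.

*Proof.* We turn the link about $c$. Put
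$$D=c-a=xf-\alpha,\qquad D'=c-a'=\lambda xf-\alpha .$$
Write $c'=c+\gamma D$ and $b=c'+\nu D$ with $\gamma,\nu\ge0$. The norm $\|D\|$ is within $4$ of $x\ge512$, and $\nu\|D\|$ is within $4$ of $y$. Moreover $\gamma\|D\|\le v-u+4$. Therefore
$$\gamma\le 8W/x,\qquad \nu\le2,\qquad |\nu x-y|\le12.$$

Let $\hat c=c+(\gamma/\lambda)D'$. Then $\hat c-c'=\gamma(1-1/\lambda)\alpha$, which has norm at most $32W/(\lambda x)\le32\eta$.

Next let
$$\nu'=\frac{\lambda y+(\nu x-y)}{\lambda x}.$$
This number is nonnegative, because $y=0$ or $\lambda y\ge12$. Also $|\nu'-\nu|=(1-\lambda)|\nu x-y|/(\lambda x)\le12\eta$. From $b'-c'=\nu D-(1-\lambda)yf'$ we get
$$b'-c'-\nu'D'=(\nu'-\nu)\alpha+(1-\lambda)y(f-f'),$$
which has norm at most $49\eta$.

So $b''=\hat c+\nu'D'$ is within $81\eta$ of $b'$. The segment $\langle a'b''\rangle$ contains $c$ and $\hat c$ in order, and Observation 2 gives the bound. ∎

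### 3.2 Scales

We assign to each end of each edge a set of positive numbers, its *scales*. We describe this for right ends. Left ends are handled by reversing $P$.

We process the vertex times $u=\tau_n,\tau_{n-1},\dots,\tau_2$ in this order. A stack holds a partition of $[u,\tau_n]$ into intervals, called *blocks*. Let the edge ending at $u$ have length $L$ and direction $f$. We proceed as follows.

1. If $u<\tau_n$, push the edge starting at $u$ as a new block.
2. Declare $1$ and $L$ to be scales.
3. *Examine* every block that starts in $[u,u+L]$. The distance in time from $u$ to its right end is a scale. If the block is a single edge $E$ with direction $f_E\ne f$, let $\theta=\|f-f_E\|$. Then $1/\theta$ is also a scale, provided that $u+1/\theta\in E$.
4. Merge the blocks contained in $[u,u+L]$, if there are any, into one block.

A number $x>0$ is *tame* for this edge end if $x<1/K$ or some scale lies in $[x/K,Kx]$. Otherwise it is *wild*. Since $1$ is a scale, every wild number exceeds $K$.

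**Lemma 6 (Properties of scales).**

1. There are $O(n)$ scales in total. They can be listed in $O(n)$ time, sorted for each edge end.
2. Let $x\le L$ be wild for the right end $u$. Then either $\tau_n<u+x/K$, or a single edge $E$ contains $[u+x/K,u+Kx]$ and satisfies $\|f-f_E\|\notin[1/(Kx),K/x]$.

*Proof.* (1) All but at most one of the examined blocks are merged. Thus the number examined is at most two more than the decrease of the stack size in step 4. Fewer than $n$ blocks are pushed in step 1. Apart from $1$ and $L$, the scales are found block by block in increasing order.

(2) Suppose $u+x/K\le\tau_n$, and take a block containing $u+x/K$. This block is examined. Since $x$ is wild, its right end lies beyond $u+Kx$.

Suppose the block is not a single edge. Then it was formed in step 4 at some vertex time $\tau_j$ with $u<\tau_j\le u+x/K$. Its length is at most $\tau_j-\tau_{j-1}\le x/K$, a contradiction. So the block is an edge $E$.

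If $\|f-f_E\|$ were in $[1/(Kx),K/x]$, its reciprocal would be a scale in $[x/K,Kx]$. ∎

### 3.3 Moving All Anchors

Consider a link whose time interval contains a vertex time. From now on, $u$ and $v$ are the first and last vertex times in $[s,t]$, and $W=1+v-u$. A tail is *short* if it is positive and at most $\eta$ times the length of the edge that contains it. Tameness of $x$ refers to the right end $u$ of its edge. Tameness of $y$ refers to the left end $v$ of its edge.

**Lemma 7.** If the link has error at most $1$, then its short tails can be decreased to tame values so that the error is at most $1+243\eta$.

*Proof.* We use three steps. Short tails remain positive, and the error stays below $2$ throughout.

*Step 1.* If $x$ is short and $x>(W+y)/\eta$, change it to $(W+y)/\eta$. This costs $113\eta$ by Lemma 5, applied with $t$ in the role of $v$ and a second tail of length zero. We do the same with the two tails exchanged. At most one tail changes. Afterwards,
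$$x\le (W+y)/\eta\ \text{ if $x$ is short},\qquad y\le (W+x)/\eta\ \text{ if $y$ is short}.\tag{2}$$

*Step 2.* Suppose that
$$\text{both tails are short},\quad \min(x,y)>W/\eta,\quad \min(x,y)\,\|f-f'\|\le\eta.\tag{3}$$
Then multiply both tails by the factor that makes the smaller one equal to $W/\eta$. This costs $113\eta$ by Lemma 5 or its mirror image, and it preserves (2). Whether or not this step was applied, (3) is now false.

*Step 3.* Suppose $x$ is still short and wild. We claim that the direction $w$ of the current link satisfies $\|w-f\|\le17\eta/x$.

We have $1<x/K=\eta^3x$. By (2), $t-u=W+y-1\ge\eta x-1$, and hence
$$t-u-x/K\ge\eta x/2.$$
Thus Lemma 6(2) provides an edge $E$, and $[s,t]$ contains a piece of $E$ of length at least $\eta x/2$. Applying Lemma 4(1) to this piece and to the tail $x$ gives
$$\|f-f_E\|\le \frac8x+\frac{16}{\eta x}<\frac Kx.$$
By Lemma 6(2), it follows that $\|f-f_E\|<\eta^3/x$.

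Assume that $t-u<x/\eta$. Then $t$ lies in the interior of $E$. So $v$ is the start of $E$, $f'=f_E$, and $W\le1+x/K\le2\eta^3x$. We obtain:

- $y\ge\eta x/2>W/\eta$, and also $x>W/\eta$;
- $y<x/\eta\le\eta(K-1/K)x$, so $y$ is short;
- $\min(x,y)\|f-f'\|\le\eta^3$.

This is (3), a contradiction.

Therefore $t-u\ge x/\eta$, and $[s,t]$ contains a piece of $E$ of length at least $x/(2\eta)$. Lemma 4(1) gives $\|w-f\|\le16\eta/x+\eta^3/x$, which proves the claim.

The symmetric claim holds for $y$. By Lemma 4(2), we can change all short wild tails to the tame value $4$ at a cost of $17\eta$. ∎

We now define the set $T$ of subdivision times. For each end of an edge of length $L$, take the union of the intervals $[\sigma/K,K\sigma]$ over its scales $\sigma$, and intersect it with $(0,L/2]$. Cover each component by a geometric progression of ratio $1+\eta$ that starts at its left endpoint. The set $T$ consists of the times in the edge at these distances from that end, together with all vertex times. Geometric grids are a standard tool for the Fréchet distance, see for instance [7]. Lemma 7 lets us omit all but $O(n)$ ranges of them.

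**Theorem 8.** The set $T$ has size $O(n\varepsilon^{-1}\log(2/\varepsilon))$ and can be computed in sorted order in that time. For every chain of error at most $1$, there is a chain of error at most $1+\varepsilon/2$ with no more links, the same first and last anchors, and all times in $T$.

*Proof.* Each scale contributes $O(\eta^{-1}\log K)$ times, so the first claim follows from Lemma 6(1).

For the second claim we start with a normalization also used in [10]. Suppose the interior of an edge contains two or more anchor times. Cut the chain at both ends of this edge and replace the part in between by one link. Neither the error nor the number of links increases. So we may assume that the interior of each edge contains at most one anchor time.

Now every link contains a vertex time, and sliding anchors within their edges preserves their order. An anchor inside an edge of length $L$ belongs to two links, whose tails there add up to $L$. At most one of these two tails is short.

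Apply Lemma 7 to every link separately. An anchor with a short tail takes the new time that the lemma gives it. Its other tail is at least $(1-\eta)L$ and grows by at most $\eta L$. By Lemma 3 with $\xi=2\eta$, the resulting chain has error at most $1+251\eta$.

Let $x$ be the distance from an anchor time inside an edge to the nearer end of that edge. If the anchor had a short tail, then $x$ is tame by Lemma 7. Otherwise $x\in[\eta L,L/2]$, and $x$ is tame because $L$ is a scale. So the edge contains a time of $T$ within $\eta\max(1,x)$ of the anchor time, and we slide the anchor there. Both of its tails are at least $x$, so Lemma 3 applies with $\xi=\eta$. The final error is at most $1+255\eta\le1+\varepsilon/2$. ∎

## 4 A Linear Time Algorithm for Non-restricted GCS

We subdivide $P$ at $T$, rename its vertices $p_1,\dots,p_N$, and use the indices as times. Put $\rho=1+\varepsilon/2$.

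As in [10], we lay a grid around each vertex. Let $\Gamma$ be the set of points of $(\eta/\sqrt d)\mathbb Z^d$ of norm at most $\rho$, and let $G_i=p_i+\Gamma$. This set has $O(\eta^{-d})$ points and contains $p_i$. Rounding coordinates towards zero shows that every point within $\rho$ of $p_i$ is within $\eta$ of $G_i$. A *grid anchor* is a pair $(i,q)$ with $q\in G_i$.

There are quadratically many links between grid anchors. We will see that each round of a breadth-first search only needs the links that cross one particular time $r$. We find those by shooting rays forwards and backwards from the points of $G_r$.

### 4.1 Fans

Cheng, Huang and Jiang [6] maintain the segments that leave a grid point and stay close to $P$, using convex polytopes. We use finite sets of directions instead, which allows us to join a forward scan to a backward scan.

Fix a time $r$ and a point $g\in G_r$. The *forward fan* of $g$ reads $p_r,p_{r+1},\dots$ in *phases*. Phase $0$ starts at time $r$, with *radius* $\ell_0=2$ and an arbitrary unit vector as its *axis*. Phase $h+1$ starts at the first time $i$ with $\|p_i-g\|>2\ell_h$. Its radius is $\ell_{h+1}=\|p_i-g\|$, and its axis is $(p_i-g)/\ell_{h+1}$.

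Phase $h$ has a set $U_h$ of $O(\eta^{1-d})$ unit vectors with two properties:

- every unit vector within $4/\ell_h$ of the axis is within $\eta/\ell_h$ of $U_h$;
- every ball of radius $2\eta/\ell_h$ contains $O(1)$ vectors of $U_h$.

To construct $U_h$, take a cube of side $2$ centered at the origin and aligned with the axis. Lay a grid of mesh $\Theta(\eta/\ell_h)$ on the relevant part of its boundary and project it onto the unit sphere. We store $U_h$ in a range tree, so the vectors in such a ball can be reported in time polylogarithmic in $1/\eta$.

A *ray* is a pair $(h,w)$ with $w\in U_h$. Rays $(h,w)$ and $(h+1,\tilde w)$ are *adjacent* if $\|w-\tilde w\|\le2\eta/\ell_h$. Since the radii at least double, any sequence of adjacent rays $(h,w_h),(h+1,w_{h+1}),\dots,(j,w_j)$ satisfies
$$\|w_h-w_j\|\le4\eta/\ell_h.\tag{4}$$

A ray is either dead, or alive with a nonnegative *position*. The rays of phase $0$ start alive at position $0$. When a later phase starts, each of its rays inherits the smallest position of an adjacent living ray of the previous phase. It is dead if there is none.

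At every time $i$ of a phase, including the first, each living ray $(h,w)$ of that phase advances. Its new position is the smallest $\lambda$, not below its current position, with
$$\|g+\lambda w-p_i\|\le\rho+4\eta.$$
The ray dies if no such $\lambda$ exists. A surviving ray *accepts* the grid anchor $(i,b)$ if $\|g+\lambda w-b\|\le5\eta$ for some $\lambda$ not below its position.

The *backward fan* is defined in the same way for $p_r,p_{r-1},\dots$. We denote its radii by $\ell'_h$. The next lemma holds for both fans.

**Lemma 9 (Properties of fans).**

1. If $(h,w)$ accepts $(t,b)$ with parameter $\lambda$, then $\lambda\le3\ell_h$. Moreover, the segment from $g$ to $g+\lambda w$ is within Fréchet distance $\rho+16\eta$ of $P[r,t]$.
2. Let $w^*$ be a unit vector, and let $0\le\lambda_r\le\dots\le\lambda_t$ satisfy $\|g+\lambda_iw^*-p_i\|\le\rho+\eta$. Then each phase $h$ up to that of $t$ has a ray $(h,w_h)$ with $\|w_h-w^*\|\le\eta/\ell_h$. Consecutive ones are adjacent. The last one accepts every grid anchor $(t,b)$ with $\|g+\lambda_tw^*-b\|\le2\eta$.

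*Proof.* A vertex read in phase $h$ is within $2\ell_h$ of $g$. So every point within $2$ of this vertex is within $3\ell_h$ of $g$. Note that $\rho+5\eta\le2$.

(1) The point $g+\lambda w$ is within $\rho+5\eta$ of $p_t$, so $\lambda\le3\ell_h$. Tracing back the inherited positions gives rays $(h_i,w_i)$ and numbers $\lambda_r\le\dots\le\lambda_t\le\lambda$ with $\|g+\lambda_iw_i-p_i\|\le\rho+4\eta$. By (4),
$$\lambda_i\|w-w_i\|\le3\ell_{h_i}\cdot4\eta/\ell_{h_i}=12\eta.$$
Now apply Observation 1(2).

(2) For $h\ge1$, inequality (1) at the first time of phase $h$ shows that $w^*$ is within $4/\ell_h$ of the axis. For $h=0$ this is trivial. So the rays $(h,w_h)$ exist, and consecutive ones are adjacent.

At a time $i$ of phase $h$ we have $\lambda_i\|w_h-w^*\|\le3\eta$. Hence $g+\lambda_iw_h$ is within $\rho+4\eta$ of $p_i$. By induction on $i$, the ray $(h,w_h)$ survives time $i$ with position at most $\lambda_i$. Finally, $\|g+\lambda_tw_h-b\|\le5\eta$ for the last ray. ∎

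### 4.2 Joining Two Fans

Let $S$ be a set of grid anchors with times in $[r',r]$. We run the backward fan of $g$ down to time $r'$. A backward ray is *marked* if it accepts an anchor of $S$, and we store one such anchor with it. A forward ray $(h,w)$ and a backward ray $(h',w')$ are *opposite* if
$$\|w+w'\|\le2\eta/\min(\ell_h,\ell'_{h'}).$$

To avoid comparing all pairs of phases, we pass *labels* between rays. A label is always a marked backward ray. The following rules apply to living and dead rays alike. Choices are arbitrary, and a ray receives nothing if no choice is available.

- **(R1)** Process the backward phases from last to first. A marked ray is its own label. Any other ray copies the label of an adjacent labeled ray of the next higher phase.
- **(R2)** When forward phase $h$ starts, each of its rays takes as its label an opposite marked ray $(h',w')$ with $\ell_{h-1}<\ell'_{h'}\le\ell_h$, where $\ell_{-1}=0$. Failing that, it copies the label of an adjacent labeled ray of phase $h-1$.
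- **(R3)** The *partner* of a forward ray $(h,w)$ is its label, if it has one. Otherwise it is the label of an opposite labeled ray in the first backward phase of radius greater than $\ell_h$.

For $t>r$, let $B_t$ be the set of grid anchors at time $t$ that are accepted by a forward ray with a partner, for some $g\in G_r$. The *predecessor* of such an anchor is the anchor of $S$ stored with that partner.

**Lemma 10.**

1. The link to an anchor of $B_t$ from its predecessor has error at most $\rho+57\eta$.
2. Suppose the link from $(s,a^*)$ to $(t,b^*)$ has error at most $\rho$, where $t>r$. If $S$ contains an anchor $(s,a)$ with $\|a-a^*\|\le\eta$, then $B_t$ contains every grid anchor $(t,b)$ with $\|b-b^*\|\le\eta$.
3. The sets $B_{r+1},\dots,B_t$ can be computed one after another in $O((t-r'+1)\eta^{-2d})$ total time.

*Proof.* (1) Let $(h',w')$ be the partner of $(h,w)$, and let $\ell=\min(\ell_h,\ell'_{h'})$. The two rays are connected by one opposite pair and one sequence of adjacent rays. All phases involved have radius at least $\ell$. By (4), $\|w+w'\|\le6\eta/\ell$.

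Lemma 9(1) gives two segments that meet at $g$, each with error at most $\rho+16\eta$. The one from the phase of radius $\ell$ has length at most $3\ell$. Turn it about $g$ until the two form a single segment. Its endpoint moves by at most $18\eta$. The combined segment has error at most $\rho+34\eta$, and its endpoints are within $23\eta$ of the two grid points. Observation 1(1) gives the bound.

(2) Choose points $z_s=a^*,z_{s+1},\dots,z_t=b^*$ in order on the link, with $\|z_i-p_i\|\le\rho$. Choose $g\in G_r$ within $\eta$ of $z_r$, and translate the link by $g-z_r$. Let $w^*$ be its direction, chosen arbitrarily if $a^*=b^*$.

Apply Lemma 9(2) to $w^*$ in the forward fan and to $-w^*$ in the backward fan. We obtain two sequences of adjacent rays. Every ray of one sequence is opposite to every ray of the other. The forward sequence ends in a ray $(h,w)$ that accepts $(t,b)$. The backward sequence ends in a ray $(h',w')$ that accepts $(s,a)$ and is therefore marked.

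If $\ell'_{h'}\le\ell_h$, then (R2) labels the first ray of the forward sequence whose radius is at least $\ell'_{h'}$. All later rays of that sequence receive labels too. If $\ell'_{h'}>\ell_h$, then the backward sequence includes a ray of the phase used in (R3), and this ray has a label by (R1). In both cases $(h,w)$ has a partner.

(3) Fix $g$. We find the adjacent or opposite pairs between two phases by querying the range tree of the phase with the smaller radius, once for each ray of the other phase. This takes $O(\eta^{-d})$ time. Each backward phase is used in (R2) for at most one forward phase. Each forward phase uses at most one backward phase in (R3). So $O(t-r'+1)$ pairs of phases are compared.

At each time, a ray advances in constant time. It passes within $5\eta$ of $O(1/\eta)$ points of the current grid. We list these in $O(1/\eta)$ time by walking through the grid along the ray. Thus the cost is $O((t-r'+1)\eta^{-d})$ for each of the $O(\eta^{-d})$ points $g$. ∎

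### 4.3 The Algorithm

The set $S_j$ holds grid anchors reached with $j$ links, and $r_j$ is the largest time in $S_j$.

> **Algorithm 1: Non-restricted GCS under the Fréchet distance.**
>
> 1. Subdivide $P$ at $T$. Set $S_0=\{(1,p_1)\}$, $r_{-1}=r_0=1$ and $j=0$.
> 2. While $(N,p_N)\notin S_j$:
>    - (a) Put all grid anchors at time $r_j$ into $S_{j+1}$. Their predecessor is any anchor of $S_j$ at time $r_j$.
>    - (b) With $S=S_j$, $r'=r_{j-1}$ and $r=r_j$, compute $B_t$ for $t=r+1,\dots,N$, stopping at the first empty set. Add these sets to $S_{j+1}$.
>    - (c) Let $r_{j+1}$ be the largest time in $S_{j+1}$, and increase $j$.
> 3. Return the chain obtained by following predecessors from $(N,p_N)$.

All times in $S_j$ lie in $[r_{j-1},r_j]$, as step (b) requires. A link created in step (a) lies in the ball of radius $\rho$ around $p_{r_j}$. By Lemma 10(1), the output therefore has error at most $\rho+57\eta\le1+\varepsilon$.

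**Lemma 11.** If some curve from $p_1$ to $p_N$ with $k$ links is within Fréchet distance $1$ of $P$, then Algorithm 1 returns at most $k$ links.

*Proof.* Theorem 8 gives a chain $(t_0,q_0),\dots,(t_{k'},q_{k'})$ with $k'\le k$, integer times, and error at most $\rho$. Choose $\hat q_j\in G_{t_j}$ within $\eta$ of $q_j$, with $\hat q_0=p_1$ and $\hat q_{k'}=p_N$. We show that, as long as the algorithm runs,
$$(t_j,\hat q_j)\in S_j\quad\text{or}\quad t_j<r_{j-1}.\tag{5}$$

This holds for $j=0$. Assume it holds for $j$. If $t_{j+1}\le r_j$, then it holds for $j+1$, by step (a) in the case of equality. So let $t_{j+1}>r_j$, and consider the link from $(t_j,q_j)$ to $(t_{j+1},q_{j+1})$.

If $t_j<r_{j-1}$, cut this link at $r_{j-1}$ and discard the first part. In that case $j\ge1$, and $S_j$ contains all grid anchors at time $r_{j-1}$. So in both cases of (5), we have a link of error at most $\rho$ that starts within $\eta$ of an anchor of $S_j$ with the same time.

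Cut this link at any integer time $t$ with $r_j<t<t_{j+1}$. Lemma 10(2) shows that $B_t\neq\emptyset$. Hence step (b) reaches time $t_{j+1}$, and by Lemma 10(2) it adds $(t_{j+1},\hat q_{j+1})$. This proves (5).

For $j=k'$ we have $t_j=N$, so the second case of (5) is impossible. The algorithm stops by round $k'$. ∎

**Lemma 12.** Algorithm 1 runs in $O(N\eta^{-2d})$ time.

*Proof.* Round $j$ reads only times between $r_{j-1}$ and $r_{j+1}+1$. By Lemma 10(3), it takes $O((r_{j+1}-r_{j-1}+1)\eta^{-2d})$ time. Lemma 11, applied to $P$ itself, shows that there are fewer than $N$ rounds. The sequence $(r_j)$ is nondecreasing, so the sum telescopes. ∎

**Theorem 13.** Let $P$ be a polygonal curve with $n$ vertices in $\mathbb R^d$, where $d$ is fixed. Let $\delta>0$ and $0<\varepsilon\le1$. In $O(n\,\varepsilon^{-(2d+1)}\log(2/\varepsilon))$ time, one can compute a curve $P'$ with the same endpoints as $P$ such that $\mathsf F(P,P')\le(1+\varepsilon)\delta$ and $P'$ has no more vertices than an optimal non-restricted simplification for $\delta$.

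For free endpoints, start with all grid anchors at time $1$ and stop as soon as $r_j=N$. The same proof applies, with $\hat q_0$ and $\hat q_{k'}$ chosen like the other grid points.

**Corollary 14.** Given $k\ge2$, let $\delta^*$ be the smallest Fréchet distance between $P$ and a curve with at most $k$ vertices. A curve with at most $k$ vertices and error at most $(1+\varepsilon)\delta^*$ can be computed in time polynomial in $n$ and $1/\varepsilon$.

*Proof.* Godau's polynomial-time algorithm [8] returns a curve with at most $k$ vertices and error $\delta_0\le4\delta^*$ [1]. If $\delta_0=0$, we are done. Otherwise run the free-endpoint algorithm with parameter $\varepsilon/3$ for the thresholds $(1+\varepsilon/3)^i\delta_0/4$, $i=0,1,\dots$, until it returns at most $k$ vertices. This happens at the latest for the first threshold that is at least $\delta^*$. The error is then at most $(1+\varepsilon/3)^2\delta^*\le(1+\varepsilon)\delta^*$. ∎

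## 5 NP-Hardness of Non-restricted GCS in $\mathbb R^3$

We reduce from Subset Sum. The input consists of positive integers $a_1,\dots,a_m$ with sum $H$, and a positive integer $M\le H$. The question is whether $\sum_{j\in I}a_j=M$ for some index set $I$.

Subset sums are encoded along a zig-zag path in [10, 11] as well. There, the choices come from nonconvex restrictions on where the path or its vertices may lie. Our vertices are free, so we create the choices from convex regions alone.

### 5.1 Overview

We construct a sequence of convex regions along a staircase with $k=m+2$ steps. *Gates* force any curve with $k$ links that visits the regions in order to spend one link on each step. On step $j$, a *choice gadget* forces the link to cross the plane of the staircase at one of two points. Depending on this choice, the height of the curve above the plane is multiplied by $-1$ or by $-(1+\kappa a_j)$, for a small number $\kappa$. The last step tests the product. Finally, *ball gadgets* express visiting these regions as a bound on the Fréchet distance.

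### 5.2 Exact construction

Set
$$\kappa=\frac1{8H^2},\qquad \sigma=\frac{\kappa}{C_0m},\qquad z^*=(-1)^m(1+\kappa M)\sigma,$$
where $C_0$ is a sufficiently large integer constant. All constants hidden in this section are absolute and independent of $C_0$.

For an index set $I$, let $\pi_I=\prod_{j\in I}(1+\kappa a_j)$. Since $e^x\le1+x+x^2$ on $[0,1]$,
$$0\le\pi_I-1-\kappa\sum_{j\in I}a_j\le(\kappa H)^2=\kappa/8,\qquad \pi_I<1.2.\tag{6}$$

**Staircase.** Let $e_j=(1,0,0)$ for even $j$ and $e_j=(0,1,0)$ for odd $j$. Let $v_0=0$ and $v_{j+1}=v_j+e_j$. On step $j\in\{0,\dots,m+1\}$, we use local coordinates $(t,h,z)$ for the point
$$v_j+te_j+he_{j+1}+z(0,0,1).$$
The start point $p$ is $(0,0,\sigma)$ on step $0$. The end point $p'$ is $(1,0,z^*)$ on step $m+1$.

**Gates.** For $t_0\in\{\frac14,\frac58,\frac34\}$, step $j$ has the gate
$$D_j(t_0)=\{t=t_0,\ |h|\le2\sigma,\ z\in Z_j\}.$$
Here $Z_0=\{\sigma\}$, $Z_{m+1}=[z^*-\kappa\sigma/4,\,z^*+\kappa\sigma/4]$, and $Z_j=[-2\sigma,2\sigma]$ for all other $j$.

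**Choice gadget.** For $1\le j\le m$, let $\theta_j=1/(2+\kappa a_j)\in[\frac13,\frac12)$. Step $j$ has the three regions
$$A_j=\{t=\theta_j,\ h=0\},\qquad B_j=\{\theta_j\le t\le\tfrac12,\ h=z=0\},\qquad C_j=\{t=\tfrac12,\ 4h=3z\}.$$
Thus $B_j$ is a segment joining two skew lines.

The regions are ordered by step. Within step $j$ the order is
$$D_j(\tfrac14),\ A_j,\ B_j,\ C_j,\ D_j(\tfrac58),\ D_j(\tfrac34),$$
where the first and last steps have only gates.

Counting an equation as two inequalities, each region $X$ is given by at most six inequalities $\nu\cdot x\le b$. Each $\nu$ is a rational unit vector, and $|b|\le R:=k+2$. The *relaxed region* $X^+$ is obtained by adding $\sigma^2$ to each right-hand side.

**Ball gadget.** Let $\delta=2R^2/\sigma^2$. With an inequality $\nu\cdot x\le b$ we associate the *center* $(b+\sigma^2/2-\delta)\nu$. A *tour* of a region starts at the origin and goes to each of its centers in turn, returning to the origin after each one. The ball gadget of the region consists of $2k$ tours.

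The curve $P$ goes from $p$ to the origin, follows the ball gadgets of all regions in order, and then goes to $p'$. It has $O(m^2)$ vertices. All its coordinates, and $\delta$, are rational numbers of polynomial length.

### 5.3 Proof of the construction

**Lemma 15.** Let $Q$ be a curve with at most $k$ links.

1. If $Q$ goes from $p$ to $p'$, stays within $R$ of the origin, and visits the regions in order, then $\mathsf F(P,Q)\le\delta$.
2. If $\mathsf F(P,Q)\le\delta+\sigma^2/2$, then $Q$ visits the relaxed regions in order.

*Proof.* (1) Let $\|x\|\le R$ and $\nu\cdot x\le b$, and let $o$ be the center of this inequality. The component of $x-o$ along $\nu$ lies in $[0,\delta-\sigma^2/2]$. The orthogonal component has norm at most $R$. Therefore
$$\|x-o\|^2\le(\delta-\sigma^2/2)^2+R^2\le\delta^2.$$
Also $\|x\|\le\delta$. So $Q$ can wait at its visit to a region while $P$ traverses the corresponding gadget. Between visits, $P$ waits at the origin while $Q$ moves. On the first and last edges of $P$, the curve $Q$ waits at $p$ and at $p'$.

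(2) Fix a matching and a region $X$, and group the tours of $X$ into $k$ consecutive pairs. They are matched to $k$ parameter intervals of $Q$ with disjoint interiors. Since $Q$ has at most $k-1$ inner vertices, one of these intervals lies within a single link.

Let $x$ be a point matched to the moment between the two tours of this pair. For each center $o$ of $X$, the link meets the ball of radius $\delta+\sigma^2/2$ around $o$ once at or before $x$, and once at or after $x$. By convexity, $x$ lies in this ball. This implies $\nu\cdot x\le b+\sigma^2$, so $x\in X^+$. The points obtained for the different regions occur in order along $Q$. ∎

We call a line *flat on step $j$* if, in the coordinates of that step, it is the graph of affine functions $h_j(t),z_j(t)$ whose coefficients are $O(\sigma)$.

**Observation 16.** Suppose that flat lines on steps $j$ and $j+1$ meet. Then they meet at $t=1+O(\sigma)$ on step $j$ and at $t'=O(\sigma)$ on step $j+1$, and $z_{j+1}(0)=z_j(1)+O(\sigma^2)$.

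*Proof.* The common point satisfies $t-1=h_{j+1}(t')$ and $t'=h_j(t)$. Hence $|t-1|+|t'|\le O(\sigma)(1+|t-1|+|t'|)$, which gives the first claim. The second follows because $z_j(t)=z_{j+1}(t')$ and both slopes are $O(\sigma)$. ∎

**Lemma 17.** If $\sum_{j\in I}a_j=M$, then some curve with $k$ links satisfies the hypothesis of Lemma 15(1).

*Proof.* We construct one line for each step. Line $0$ is given by $h=0$ and $z=\sigma$. For each later step we choose a plane and a *pivot* in that plane:

- for $j\in I$, the plane $4h=3z$ and the pivot $(\theta_j,0,0)\in A_j\cap B_j$;
- for $j\notin I$ with $j\le m$, the plane $h=0$ and the pivot $(\frac12,0,0)\in B_j\cap C_j$;
- for $j=m+1$, the plane $h=0$ and the pivot $p'$.

Line $j$ joins the pivot to the point where line $j-1$ meets the plane.

We show by induction that $|h_j|,|z_j|\le2\sigma$ on $[0,1]$ for $j\le m$. Write the plane of step $j$ as $h=\beta z$, with $\beta\in\{0,\frac34\}$. Line $j-1$ meets it where $t-1=\beta z_{j-1}(t)$. By the induction hypothesis this equation has a unique solution, and all three coordinates of the intersection point on step $j$ are $O(\sigma)$. So line $j$ is flat, and $z_j(0)=z_{j-1}(1)+O(\sigma^2)$. This argument also applies to $j=m+1$.

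Since $(1-\theta_j)/\theta_j=1+\kappa a_j$, we have $z_j(1)=-(1+\kappa a_j)z_j(0)$ for $j\in I$. For the other $j\in\{1,\dots,m\}$ we have $z_j(1)=-z_j(0)$. By (6), both values are at most $1.2\sigma+O(m\sigma^2)\le2\sigma$ in absolute value. As $h_j=\beta z_j$, the induction is complete.

The same relations give
$$z_{m+1}(0)=(-1)^m\pi_I\sigma+O(m\sigma^2).\tag{7}$$
By (6) and the choice of $C_0$, this is within $\kappa\sigma/4$ of $z^*=z_{m+1}(1)$. So every line passes through the gates of its step.

For $j\in I$, line $j$ meets $A_j$ and $B_j$ at its pivot and then meets $C_j$. For the other $j\in\{1,\dots,m\}$, it meets $A_j$ first and then meets $B_j$ and $C_j$ at its pivot. By Observation 16, the curve that follows these lines from $p$ to $p'$ covers $t\in[\frac14,\frac34]$ on every step. It therefore visits all regions in order, and it stays within $R$ of the origin. ∎

**Lemma 18.** If a curve with at most $k$ links visits the relaxed regions in order, then $\sum_{j\in I}a_j=M$ for some $I$.

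*Proof.* Each relaxed gate lies within $O(\sigma)$ of its point $(t_0,0,0)$ on the staircase. Take three consecutive gates that are not all on the same step. Their points span a triangle of bounded diameter and area at least $1/64$, so no line meets all three. Hence no link visits four consecutive gates.

There are $3k$ gates. Assigning each gate visit to a link that contains it shows that there are exactly $k$ links, and that link $j$ visits the three gates of step $j$. Consequently, its line is flat on step $j$. For $1\le j\le m$, it also meets $A_j^+$, $B_j^+$ and $C_j^+$.

Fix $1\le j\le m$, and let $\dot h$ and $\dot z$ be the slopes of $h_j$ and $z_j$. There is a $t^*\in[\theta_j,\frac12]$ such that each of
$$h_j(\theta_j),\qquad h_j(t^*),\qquad z_j(t^*),\qquad 4h_j(\tfrac12)-3z_j(\tfrac12)$$
is $O(\sigma^2)$. Put $x=t^*-\theta_j$ and $y=\frac12-t^*$. Then $\dot hx=O(\sigma^2)$ and $(4\dot h-3\dot z)y=O(\sigma^2)$. It follows that
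$$3|\dot z|\min(x,y)\le4|\dot h|x+|4\dot h-3\dot z|y=O(\sigma^2).$$

There are two cases.

- If $x\le y$, then $z_j(\theta_j)=O(\sigma^2)$. Hence $z_j(1)=-(1+\kappa a_j)z_j(0)+O(\sigma^2)$, and we put $j$ into $I$.
- Otherwise $z_j(\frac12)=O(\sigma^2)$. Hence $z_j(1)=-z_j(0)+O(\sigma^2)$, and we leave $j$ out.

The gates of step $0$ give $z_0(1)=\sigma+O(\sigma^2)$. We combine these relations with Observation 16. Every partial product of the factors is below $1.2$ in absolute value, so (7) holds again.

On the other hand, $z_{m+1}(0)=\frac32z_{m+1}(\frac14)-\frac12z_{m+1}(\frac34)$. By the last gates, this is within $\kappa\sigma/2+O(\sigma^2)$ of $z^*$. Therefore
$$|\pi_I-1-\kappa M|\le\kappa/2+O(m\sigma)\le5\kappa/8.$$
By (6), $|\sum_{j\in I}a_j-M|\le3/4$. Both numbers are integers, so they are equal. ∎

By Lemmas 15, 17 and 18, a positive instance admits a curve from $p$ to $p'$ with $k$ links and error at most $\delta$. A negative instance admits no curve with at most $k$ links and error at most $\delta+\sigma^2/2$, even with free endpoints. The same holds if $P$ is placed in $\mathbb R^d$ with $d>3$. Indeed, orthogonal projection onto $\mathbb R^3$ increases neither the error nor the number of links.

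**Theorem 19.** For every fixed $d\ge3$, the non-restricted GCS problem under the Fréchet distance in $\mathbb R^d$ is NP-hard, with fixed or with free endpoints.

**Corollary 20.** Let $d\ge3$. Unless P = NP, there is no $(1,1+\varepsilon)$-approximation with running time polynomial in the input length and $\log(1/\varepsilon)$. There is also no $(1+\alpha,1)$-approximation with running time polynomial in the input length and $1/\alpha$.

*Proof.* Take $\varepsilon=\sigma^2/(2\delta)$ or $\alpha=1/(2k)$, respectively. On the instances above, such an algorithm runs in polynomial time. It returns at most $k$ links exactly when the Subset Sum instance is positive. ∎

## 6 Conclusion

In every fixed dimension, an arbitrarily small relaxation of the Fréchet error allows non-restricted simplification in linear time without extra vertices. From dimension three on, the problem is NP-hard without this relaxation. Our reduction uses large numbers, so strong NP-hardness remains open. It would also be interesting to obtain a $(1,1+\varepsilon)$-approximation for the curve-restricted problem of [10], and to avoid the exponential dependence on the dimension.
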